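# A short proof of the dimension theorem for rotation-symmetric S-boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Omland and Stănică proved that, for $n\ge3$, affine and cyclic affine equivalence agree on the cyclic permutations of $\mathbb F_2^n$ exactly when $n$ is an odd prime for which $2$ is a primitive root. We give a short self-contained proof. Two transpositions separate the relations in every even dimension. The indicator vector of the powers of $2$ separates them in every odd dimension where they differ. The converse is an orbit count modulo $n$. The method also gives the classification over every finite field.

## 1. The theorem and previous work

Identify $\mathbb F_2^n$ with the ring
$$V=\mathbb F_2[X]/(X^n-1),$$
so that the right cyclic shift $S$ is multiplication by $X$. The fixed points of $S$ are $0$ and the all-ones vector $J=1+X+\dots+X^{n-1}$. Put $Z=\langle S\rangle$, and let $A$ be the group of affine permutations of $V$.

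A permutation $F$ of $V$ is *rotation-symmetric* if $FS=SF$. It is *cyclic* if $FS=S^kF$ for some $k$ coprime to $n$, or equivalently if $FZF^{-1}=Z$. The cyclic permutations therefore form a group.

Two permutations are *affinely equivalent*, written $F\sim G$, if $F\alpha=\beta G$ for some $\alpha,\beta\in A$. They are *cyclically affine equivalent*, written $F\approx G$, if $\alpha$ and $\beta$ can also be chosen cyclic. This is the definition of [OS], since $x\mapsto Lx+c$ is cyclic exactly when $LS=S^kL$ for some $k$ coprime to $n$ and $c\in\{0,J\}$.

**Theorem A** (Omland–Stănică [OS]). *Let $n\ge3$. The relations $\sim$ and $\approx$ coincide on the cyclic permutations of $\mathbb F_2^n$ if and only if $n$ is an odd prime for which $2$ is a primitive root. For all other $n\ge3$ they differ already on rotation-symmetric permutations.*

### The known proof

The only earlier proof we know is in [OS, §4]. For sufficiency, it establishes a conjugacy criterion, uses the order of $\mathrm{GL}_p(\mathbb F_2)$ and a Singer cycle to show that the Sylow $p$-subgroups of $A$ are cyclic, and applies Sylow's theorems.

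For necessity, it uses three constructions, each with its own proof of inequivalence:

- one for even $n$ (Theorem 4.7);
- one for $n$ divisible by a square $d^2$ with $d\ge3$ (Theorem 4.8);
- one for odd $n$ whose cyclotomic polynomial is reducible over $\mathbb F_2$ (Proposition 4.10).

An argument about the unit group of $\mathbb Z/n$ then shows that these cases suffice.

### What is new

Sections 2 and 3 prove all of Theorem A, with the following simplifications.

1. **One invariant replaces the three inequivalence arguments.** It records whether a permutation shifts all the points it moves by the same amount. We never need to determine which shift orbits an equivalence preserves or exchanges.
2. **One explicit construction handles all odd dimensions where the relations differ.** It treats primes, prime powers and other composite numbers alike. It needs no factorization of $X^n-1$, no orbit lengths, and no structure theory of the units modulo $n$.
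3. **The even case reduces to a pair of transpositions.**
4. **Sufficiency is an orbit count.** It uses neither Sylow's theorems, nor Singer cycles, nor the order of $\mathrm{GL}_p$.

Section 4 is not needed for Theorem A. It extends the classification to $\mathbb F_q$, a setting left open in [OS, §8].

### Credit

We assume no result from [OS], but we reuse three of its ideas: an affine equivalence between permutations of small support is a conjugacy; the transposition of the two alternating vectors is useful for even $n$; and the Frobenius map can be applied to just one direct factor of $V$. Reducing an equivalence problem to conjugacy of subgroups, as is done in [OS] and below, goes back to Babai [B]. The orbit count is the argument known as Gleason's lemma [G]. Idempotents given by cyclotomic cosets are standard in coding theory [MS, Ch. 8].

## 2. Necessity

Call a permutation $G$ of $V$ a *partial shift* if there is one integer $\ell$ such that
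$$G(x)\in\{x,\ S^\ell x\}\qquad\text{for all }x\in V.$$

**Lemma 1.** *Suppose that $F\approx G$ and that each of $F,G$ moves fewer than $2^{n-2}$ points. If $G$ is a partial shift, then so is $F$.*

*Proof.* Let $F\alpha=\beta G$ with $\alpha,\beta\in A$ cyclic. We have $\alpha(x)=\beta(x)$ whenever $G$ fixes $x$ and $F$ fixes $\alpha(x)$. This holds for more than half of all $x$. The set on which two affine maps agree is an affine subspace, so $\alpha=\beta$.

Write $\alpha S=S^k\alpha$. Then, for all $x$,
$$F(\alpha x)=\alpha G(x)\in\{\alpha x,\ S^{k\ell}\alpha x\}.\qquad\square$$

It now suffices to find rotation-symmetric permutations $F\sim G$, each moving fewer than $2^{n-2}$ points, such that $G$ is a partial shift and $F$ is not.

### Even $n\ge4$

Let $w=0101\cdots01$, so that $Sw=w+J$. Take the transpositions
$$G=(w,\ w+J),\qquad F=(0,\ J).$$
Both commute with $S$ and move $2<2^{n-2}$ points. Translation by $w$ conjugates one to the other. The map $G$ is a partial shift, whereas $F$ is not, because it moves $0$.

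### Odd $n$

Suppose that $n$ is odd and is not a prime with primitive root $2$. Then $n\ge7$. Let $D$ be the set of powers of $2$ modulo $n$. It contains $1$ but not $0$. It also misses some nonzero residue, since otherwise every nonzero residue would be a unit and a power of $2$. Put
$$e=\sum_{d\in D}X^d,\qquad f=1+e.$$
These three facts about $D$ show that neither $e$ nor $f$ lies in $\{0,J\}$.

Squaring on $V$ is the coordinate permutation $X^i\mapsto X^{2i}$, so it is linear and bijective. Since $2D=D$, we have $e^2=e$, and hence $f^2=f$ and $ef=0$. The shift orbits $Ze$ and $Zf$ are disjoint, because multiplication by $e$ fixes the first pointwise and annihilates the second. Define rotation-symmetric permutations
$$
G(x)=\begin{cases}Xx,&x\in Ze\cup Zf,\\ x,&\text{otherwise,}\end{cases}
\qquad
F(x)=\begin{cases}X^2x,&x\in Ze,\\ Xx,&x\in Zf,\\ x,&\text{otherwise.}\end{cases}
$$
Each moves at most $2n<2^{n-2}$ points, and $G$ is a partial shift.

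*The two maps are affinely equivalent.* Consider the linear map
$$\gamma(x)=ex^2+fx.$$
If $\gamma(x)=0$, multiplying by $e$ and by $f$ gives $(ex)^2=0$ and $fx=0$, so $x=ex+fx=0$. Thus $\gamma\in A$. Since
$$\gamma(X^ie)=X^{2i}e,\qquad \gamma(X^if)=X^if,$$
the map $\gamma$ preserves both orbits, and $F=\gamma G\gamma^{-1}$.

*The map $F$ is not a partial shift.* It moves both $e$ and $f$, because $S$ and $S^2$ fix only $0$ and $J$. If it were a partial shift, some $\ell$ would therefore satisfy
$$X^\ell e=X^2e,\qquad X^\ell f=Xf.$$
Adding these equations gives $X^\ell=X^2e+Xf$. The coefficient of $X^2$ on the right is $0+1=1$, because $0\notin D$ and $1\in D$. Hence $X^\ell=X^2$. The second equation now gives $Xf=f$, a contradiction.

This proves necessity and the last sentence of Theorem A. $\square$

## 3. Sufficiency

Let $n=p$ be an odd prime with primitive root $2$. The roots of $1+X+\dots+X^{p-1}$ form a single orbit under squaring, so this polynomial is irreducible over $\mathbb F_2$. Thus $V\cong\mathbb F_2\times K$ for a field $K$. It follows that $t^p=1$ has at most $p$ solutions in $V$, and these must be the powers of $X$.

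**Lemma 2.** *The only subgroup of $A$ of order $p$ normalized by $Z$ is $Z$ itself.*

*Proof.* Let $\langle T\rangle$ be such a subgroup. Its automorphism group has order $p-1$, so $S$ commutes with $T$. Therefore $T$ permutes the two fixed points $0,J$ of $S$. Having odd order, $T$ fixes $0$, so it is linear.

Now $T(X^i)=X^iT(1)$ shows that $T$ is multiplication by $t=T(1)$. Since $t^p=1$, we get $T\in Z$. $\square$

Let $F,G$ be cyclic permutations with $F\alpha=\beta G$, where $\alpha,\beta\in A$. Put
$$Q=\alpha Z\alpha^{-1},\qquad H=\langle Z,Q\rangle,\qquad \mathcal O=\{hQh^{-1}:h\in H\}.$$
Both $Q$ and $Z$ act on $\mathcal O$ by conjugation, with orbits of size $1$ or $p$. By Lemma 2, conjugated by $\alpha$, the only member of $\mathcal O$ fixed by $Q$ is $Q$ itself. Hence $|\mathcal O|\equiv1\pmod p$.

Consequently $Z$ also fixes a member of $\mathcal O$, and by Lemma 2 that member is $Z$. So $hQh^{-1}=Z$ for some $h\in H$. In other words, the affine map $\alpha'=h\alpha$ is cyclic.

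The groups $FZF^{-1}=Z$ and $FQF^{-1}=\beta GZG^{-1}\beta^{-1}=\beta Z\beta^{-1}$ both lie in $A$, so $FhF^{-1}\in A$. Put
$$\beta'=F\alpha'G^{-1}=(FhF^{-1})\beta.$$
The first expression shows that $\beta'$ is cyclic, and the second shows that it is affine. As $F\alpha'=\beta'G$, we have $F\approx G$. This completes the proof of Theorem A. $\square$

## 4. Arbitrary finite fields

The definitions make sense for $V=\mathbb F_q[X]/(X^n-1)$ and $A=\mathrm{AGL}_n(\mathbb F_q)$. The fixed points of $S$ now form the line $\mathbb F_qJ$.

**Theorem B.** *Let $q$ be a prime power and $n\ge3$. The relations $\sim$ and $\approx$ coincide on the cyclic permutations of $\mathbb F_q^n$ if and only if $n$ is prime and $q$ is a primitive root modulo $n$. Otherwise they differ already on rotation-symmetric permutations.*

*Proof.* By Theorem A we may assume $q\ge3$.

Suppose that $n=p$ is prime with primitive root $q$. Then $p\nmid q(q-1)$, and $V\cong\mathbb F_q\times K$ for a field $K$. So $t^p=1$ again has only $p$ solutions. In Lemma 2, the map $T$ acts on the line $\mathbb F_qJ$ through $\mathrm{AGL}_1(\mathbb F_q)$. This group has order $q(q-1)$, so $T$ fixes $0$. The rest of Section 3 is unchanged.

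Suppose now that the condition fails. Lemma 1 holds for permutations that each move at most $2n$ points. Indeed, distinct affine maps agree on at most $q^{n-1}$ points, and
$$4n<2\cdot3^{n-1}\le q^n-q^{n-1}.$$
In each of the two cases below we choose a union $\Omega$ of at most two shift orbits and a map $\gamma\in A$. We let $G$ equal $S$ on $\Omega$ and the identity elsewhere. It suffices to show that $F=\gamma G\gamma^{-1}$ is rotation-symmetric but is not a partial shift.

*Case 1: some prime $r$ divides both $n$ and $q(q-1)$.* Choose $\phi\in\mathrm{AGL}_1(\mathbb F_q)$ of order $r$. The vectors
$$u(a)=\bigl(a,\ \phi^{-1}(a),\ \dots,\ \phi^{-(n-1)}(a)\bigr),\qquad a\in\mathbb F_q,$$
form an affine line, and $Su(a)=u(\phi(a))$. Let $\Omega$ be a shift orbit of size $r$ in this line, and let $\gamma$ carry the line onto $\mathbb F_qJ$. Then $F$ is a nonidentity permutation that moves only fixed points of $S$. Hence it commutes with $S$ and is not a partial shift.

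*Case 2: $\gcd(n,q(q-1))=1$.* Here
$$V\cong\mathbb F_q\times K_1\times\dots\times K_m,$$
with one field $K_i$ for each orbit of multiplication by $q$ on the nonzero residues modulo $n$. Since the condition fails, $m\ge2$. Number the fields so that $X$ has order $n$ in $K_1$. Its order in $K_2$ is a divisor $d>1$ of $n$.

Let $f$ and $e$ be the identity elements of $K_1$ and $K_2$, respectively, and put $\Omega=Ze\cup Zf$. Let $\gamma$ be the $q$th power map on $K_2$ and the identity on the other factors. Then $F$ equals $S^q$ on $Ze$, equals $S$ on $Zf$, and is the identity elsewhere. So $F$ commutes with $S$ and moves both $e$ and $f$.

If $F$ were a partial shift, some $\ell$ would satisfy $\ell\equiv1\pmod n$ and $\ell\equiv q\pmod d$. Then $d$ would divide both $n$ and $q-1$, a contradiction. $\square$
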